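# A dynamic $(1+\varepsilon)$-distance oracle for disk intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a fully dynamic set of $n$ disks with radii in $[4,\Psi]$ so that distances in their intersection graph, with edges weighted by the distance between centres, can be approximated within a factor $1+\varepsilon$. For any fixed $\varepsilon,\delta>0$, every update and every query takes $\Psi^{1+\delta}n^{o(1)}$ expected amortised time. For unit disks, and whenever $\Psi=n^{o(1)}$, all operations therefore take subpolynomial time.

To our knowledge, the best previous method was to run Dijkstra's algorithm on the dynamic spanner of de Berg et al. (ESA 2026), in near-linear time per query. Any explicit spanner needs $\Omega(\Psi^2)$ time per update. Our dependence on $\Psi$ lies below this barrier and almost matches the linear dependence known for connectivity alone. We obtain the result by a reduction to dynamic planar graphs, which costs only polylogarithmic factors when $\Psi$ is constant.

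## 1 Introduction

The intersection graph of a set of disks has one vertex per disk and an edge for every overlapping pair. We weight each edge by the Euclidean distance between the two centres. Such graphs are a standard model of wireless networks, where devices join and leave and messages should follow short routes. We study how to report the approximate distance between two given disks while the set changes. One update can change a linear number of edges, so we cannot afford to store the graph.

**Spanners in disk graphs.** A $(1+\varepsilon)$-spanner is a subgraph that preserves all distances up to a factor $1+\varepsilon$. Fürer and Kasiviswanathan [11] showed that disk graphs have spanners of linear size. Kaplan et al. [14] construct them in near-linear time.

De Berg, van der Hoog, Rotenberg, Vistisen and Wong [3] gave the first dynamic spanner. For radius ratio $\Psi$, its update time is $\tilde O(\Psi^2)$, and they show that $\Omega(\Psi^2)$ is necessary for maintaining a spanner explicitly. A spanner does not itself answer distance queries: searching it takes near-linear time, even for unit disks.

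**Distance oracles.** Static $(1+\varepsilon)$-oracles for weighted unit disk graphs are due to Gao and Zhang [12] and to Chan and Skrepetos [5]. In the dynamic setting one can store the spanner of [3] in an oracle for general graphs, such as that of Haeupler, Long and Saranurak [13]. This gives fast operations, but the approximation factor is a large constant.

For planar graphs, Abraham, Chechik and Gavoille [1] achieved the factor $1+\varepsilon$ with $\tilde O(\sqrt n)$ time per operation. Filtser, Goranci, Patel and Probst Gutenberg [10] reduced the time to $n^{o(1)}$. These results do not apply to the spanner of [3], which need not be planar.

The closest structural work is static. Davies [7] and Chang, Conroy, Tan and Zheng [6] showed that hop distances in string graphs are approximated by planar graphs. The latter authors also obtain multiplicative error $1+\varepsilon$ with a polylogarithmic additive term. Our planar graph plays the same role. We do not use their constructions, since we must repair ours locally after each update.

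**Dynamic connectivity in disk graphs.** Every distance oracle decides connectivity. For this easier problem, the best known dependence on $\Psi$ is linear: Baumann et al. [2] obtain $O(\Psi\log^4 n)$ update time, and [3] improves their space. For unrestricted radii, Chan and Huang [4] obtain update time close to $n^{7/8}$.

**Our contributions.** We give a fully dynamic $(1+\varepsilon)$-distance oracle for disk graphs with $\Psi^{1+\delta}n^{o(1)}$ time per operation. We are not aware of an earlier such oracle with polynomially sublinear update and query time, even for unit disks. Up to the factor $\Psi^{\delta}n^{o(1)}$, our updates are as fast as the best known updates for connectivity. Table 1 compares the bounds.

The factor $n^{o(1)}$ comes entirely from the planar oracle of [10], which we use as a black box. Any improvement for planar graphs therefore carries over. Our structure is randomised and assumes an oblivious adversary. Unlike in the connectivity structures, our queries cost as much as our updates.

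| Guarantee | Update time | Query time | Reference |
|---|---|---|---|
| connectivity | $\tilde O(\Psi)$ | $\tilde O(1)$ | [2, 3] |
| large constant factor | $\tilde O(\Psi^2n^{\delta})$ | $\tilde O(1)$ | [3] with [13] |
| $1+\varepsilon$ | $\tilde O(\Psi^2)$ | $\tilde O(n)$ | [3] with Dijkstra |
| $1+\varepsilon$ | $\Psi^{1+\delta}n^{o(1)}$ | $\Psi^{1+\delta}n^{o(1)}$ | Theorem 5 |

*Table 1. Expected amortised bounds, for fixed $\varepsilon,\delta>0$.*

**Organisation.** Section 2 collects the tools we cite, and Section 3 states our theorems and outlines the proof. Section 4 replaces the disk graph by a sparse graph. Section 5 proves a static lemma that we use twice. Section 6 handles short distances, and Sections 7 and 8 handle long ones. Section 9 combines the parts.

## 2 Preliminaries

Let $\mathcal S$ be a dynamic set of closed disks with radii in $[4,\Psi]$, where $\Psi$ is known. A disk $\sigma$ has centre $c_\sigma$ and radius $r_\sigma$. We write $d(\sigma,\sigma')$ for distance in the weighted intersection graph, $d_G$ for distance in another graph $G$, and $|pq|$ for Euclidean distance.

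**Problem statement.** An update inserts or deletes a disk. A query names $\sigma,\sigma'\in\mathcal S$ and asks for a value between $d(\sigma,\sigma')$ and $(1+\varepsilon)\,d(\sigma,\sigma')$. We work on a real RAM with square roots and the floor function. The sequence of operations is independent of our random choices.

We rebuild from scratch after $\Theta(|\mathcal S|)$ operations, so we may treat $n=\Theta(|\mathcal S|)$ as fixed. We assume $\Psi\le n$. Otherwise we answer each query by building the static spanner of [14] and searching it, in $\tilde O(\Psi)$ time. "With high probability" means with probability $1-n^{-a}$ for any desired constant $a$.

**Parameters.** Fix an integer constant $L\ge2$, and let
$$B=\big\lceil\max\{\Psi^{1/(L-1)},\ \log^c n\}\big\rceil ,$$
where $c$ is a sufficiently large constant. Constants in $O(\cdot)$ may depend on $\varepsilon$ and $L$, and $\tilde O(\cdot)$ hides polylogarithmic factors in $n$. In Sections 4–8 these factors do not depend on $c$. We may therefore assume that $B$ exceeds each of them.

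**Tools.** We use four known results.

**Lemma 1** ([14, 15], see also [2]). *The following can be maintained in $\tilde O(1)$ expected amortised time per operation: a dynamic set of disks with queries for a member that meets a given disk or point; and a maximal matching in the bipartite intersection graph of two dynamic sets of disks.*

**Lemma 2** ([10]). *Fix $\varepsilon>0$. Consider an $N$-vertex graph with polynomially bounded positive weights that undergoes edge insertions and deletions and stays planar. Updates and $(1+\varepsilon)$-approximate distance queries can be supported in $N^{o(1)}$ amortised time, after $N^{1+o(1)}$ initialisation time.*

**Lemma 3** ([16, 17]). *Let $G$ be an unweighted graph on $n^{O(1)}$ vertices. Give each vertex $u$ an independent exponential shift $\xi_u$ of mean $B$. Let each vertex $v$ choose as its* leader *the vertex $u$ that minimises $d_G(u,v)-\xi_u$. The vertices with leader $u$ form a* cluster*, which contains a shortest path from $u$ to each member. With high probability, all shifts and cluster radii are $O(B\log n)$, and every ball of radius $B$ meets $O(\log n)$ clusters.*

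A *$\gamma$-net* of a weighted graph is a maximal set of vertices with pairwise distances greater than $\gamma$.

**Lemma 4** ([9]). *A $\gamma$-net of a graph of size $m$ can be computed in $\tilde O(m)$ expected time.*

## 3 Overview of techniques

Our main result is the following.

**Theorem 5.** *Fix $\varepsilon,\delta>0$. For a fully dynamic set of $n$ disks with radii in $[4,\Psi]$, we can support updates and $(1+\varepsilon)$-approximate distance queries in $\Psi^{1+\delta}n^{o(1)}$ expected amortised time. Each answer is correct with high probability.*

It follows from Lemma 2 and a reduction.

**Theorem 6.** *Fix $\varepsilon,\delta>0$. Each update or query in the problem of Theorem 5 can be handled with $\tilde O(\Psi^{1+\delta})$ expected amortised time and operations on $O(\log n)$ dynamic planar distance oracles. These oracles have accuracy $1+\Omega(\varepsilon)$ and hold graphs with $n^{O(1)}$ vertices.*

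**Avoiding the $\Psi^2$ barrier.** The lower bound of [3] comes from a large disk that contains many small ones. A shortest path needs such a containment only in its first or last edge, so we can deal with containments at query time. What remains is a sparse graph $G_0$ that changes only along the boundary of the updated disk.

**Short distances.** We compress $G_0$ in $L$ rounds on coarser and coarser grids. After the last round, a square of side about $\Psi$ holds about $\Psi$ edges instead of $\Psi^2$. Dijkstra's algorithm on the compressed graph answers queries up to a distance slightly above $\Psi$.

**Long distances.** We first maintain a coarse planar graph $H$ that captures long distances within a polylogarithmic factor. To improve this factor to $1+\varepsilon$, we draw selected shortest paths, called *highways*, on top of $H$ and turn each crossing into a vertex. Crossings could create false shortcuts, so we charge a toll at each one.

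The difficulty is that a highway may cross other highways very often. We resolve it in two steps. Lemma 8 chooses the highways so that only $k=O(B^2)$ of them pass near any vertex. Lemma 14 then shows that a short trip can be rerouted to pay only $O(k)$ tolls, however many crossings it meets.

## 4 A sparse graph on classes of disks

With each input disk of radius $r$ we insert concentric copies of radii $r/2,r/4,\dots$, as long as the radius is at least $4$. They play the role of the storing families of [3]. A copy can be replaced by its original on any path, so distances do not change. From now on $\mathcal S$ includes the copies, and an input update consists of $O(\log\Psi)$ updates of single disks.

Put $\eta=\varepsilon/40$. The *scale* of $\sigma$ is the power of two $r$ with $r\le r_\sigma<2r$. A *class* $X$ consists of the disks of one scale $r_X$ whose centres lie in one square of the grid of side $\eta r_X$. Its *position* $p_X$ is the centre of that square. The members of $X$ pairwise intersect, and their centres lie within $\eta r_X$ of $p_X$.

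We use two packing bounds for the classes of scale $r$. A square of side $\ell$ contains $O(1+\ell^2/r^2)$ positions. Only $O(1+\ell/r)$ positions lie within distance $O(r)$ of a curve of length $\ell$.

The graph $G_0$ has the non-empty classes as vertices. For distinct classes with $r_X\le r_Y$, let $Y|X$ be the set of members of $Y$ whose boundary passes within $3r_X$ of $p_X$. We join $X$ and $Y$ if some $x\in X$ meets some $y\in Y|X$, and we store one such pair as the *witness* of the edge. In particular, $X$ and $Y$ are adjacent whenever the boundaries of two of their members meet. The weight of the edge is
$$w(XY)=|p_Xp_Y|+3\eta(r_X+r_Y).$$

For a query disk $\sigma$, let $\mathcal C(\sigma)$ be the set of classes that have a member containing $c_\sigma$. For $X\in\mathcal C(\sigma)$, put $w(\sigma,X)=|c_\sigma p_X|+3\eta r_X$. There are $O(\log\Psi)$ such classes, and Lemma 1 finds them.

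**Lemma 7.**

*(a) For all $x\in X$ and $y\in Y$, an edge $XY$ satisfies $d(x,y)\le w(XY)\le3(r_X+r_Y)$. For $X\in\mathcal C(\sigma)$ we have $d(\sigma,x)\le w(\sigma,X)$.*

*(b) For disjoint disks $\sigma$ and $\sigma'$ there are $X\in\mathcal C(\sigma)$ and $Y\in\mathcal C(\sigma')$ with*
$$w(\sigma,X)+d_{G_0}(X,Y)+w(\sigma',Y)\le(1+\varepsilon)\,d(\sigma,\sigma').$$

*(c) Inserting or deleting a disk $\sigma$ takes $\tilde O(\Psi)$ expected amortised time. For each scale $r$, it changes the existence or witness of $\tilde O(\Psi/r)$ edges whose smaller end has scale $r$. Each end $X$ of a changed edge lies within $O(r_X)$ of the boundary of $\sigma$.*

*Proof.* (a) The witnesses intersect, so $|p_Xp_Y|\le(2+\eta)(r_X+r_Y)$. This gives the upper bound on $w(XY)$. For the lower bounds, walk through the witnesses, or through the member that contains $c_\sigma$, and apply the triangle inequality.

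(b) Suppose that $d=d(\sigma,\sigma')$ is finite. Among the shortest paths $\sigma=v_0,\dots,v_k=\sigma'$, take one with the fewest edges and, subject to that, the smallest sum of radii. For an inner disk $v_i$, the two neighbours are disjoint, since otherwise we could skip $v_i$. Hence $v_i$ is not contained in either neighbour.

Let $\ell_i$ be the length of the longer path edge at $v_i$. We claim that $r_{v_i}<2\ell_i$. If $r_{v_i}<8$, this holds because the centres of the neighbours are more than $8$ apart. If $r_{v_i}\ge\max\{8,2\ell_i\}$, then the copy of half the radius contains both neighbouring centres, which contradicts our choice of path. Also $r_\sigma+r_{\sigma'}\le d$, so the radii on the path sum to at most $5d$.

Drop $v_0$ if $v_0\subseteq v_1$, and drop $v_k$ if $v_k\subseteq v_{k-1}$. Consecutive remaining disks have intersecting boundaries, so their classes are equal or adjacent. Let $X$ and $Y$ be the first and last of these classes. They lie in $\mathcal C(\sigma)$ and $\mathcal C(\sigma')$. Each disk $v$ occurs in at most two terms of the resulting sum and adds an error of at most $4\eta r_v$ to each. The total error is at most $40\eta d=\varepsilon d$.

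(c) As in [2], we keep a maximal matching between $X$ and $Y|X$ for every pair of classes that could be adjacent. We take one matched pair as the witness. By packing, $\sigma$ plays the role of $x$ in $O(\log\Psi)$ matchings. It lies in $Y|X$ for $O(\Psi/r)$ positions $p_X$ of each scale $r\le r_\sigma$. In both cases $p_X$ lies within $O(r_X)$ of the boundary of $\sigma$, and $p_Y$ lies within $O(r_Y)$ of $p_X$. Now apply Lemma 1. ∎

## 5 Highways

The next lemma is static and holds in any graph. It adapts the superclustering method of Elkin and Peleg [8] (see also Thorup and Zwick [18]). We need the additional property that few of its paths pass near any one vertex.

Fix the constant $\kappa=2L+5$. For $\phi\ge1$ and $\rho>0$, put
$$\tau=9\phi(\kappa+1)/\varepsilon,\qquad R_i=(21\tau)^i\rho,\qquad\beta=3\tau(21\tau)^\kappa .$$

**Lemma 8.** *Let $G$ be a graph of size $m$ with edge weights at most $\rho$. Let $A_0$ be a set of at most $B^\kappa$ vertices such that every vertex is within distance $\rho$ of $A_0$. In $\tilde O(B^2m)$ time we can compute:*

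- *for each vertex $x$, at most $\kappa+1$* pivots *$a_0(x),a_1(x),\ldots\in A_0$ with $d_G(x,a_i(x))\le R_i$, where $x$ and $a_0(x)$ have the same pivots;*
- *a set of shortest paths between vertices of $A_0$, called* highways.

*A* link *is a step between $x$ and $a_i(x)$, in either direction, and costs $\phi R_i$. A* route *is a walk made of links and highways, where a highway costs its length. The following hold.*

*(a) There are $O(B|A_0|)$ highways, each of length at most $\beta\rho$. Every ball of radius $9\rho$ meets $O(B^2)$ of them.*

*(b) For every path $P$ of length $\ell$, some route between its ends costs at most $(1+\varepsilon)\ell+\beta\rho$. This route has no more highways than links, and its highways join pivots of vertices of $P$.*

*Proof.* **Construction.** We define sets $A_0\supseteq A_1\supseteq\cdots$. Call $a\in A_i$ *$i$-sparse* if at most $B$ vertices of $A_i$ lie within distance $10\tau R_i$ of it, and *$i$-dense* otherwise. Join each $i$-sparse vertex by a highway to every vertex of $A_i$ within distance $3\tau R_i$.

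For each $i$-dense vertex, list its $B+1$ nearest vertices of $A_i$. Let $A_{i+1}$ be a maximal set of $i$-dense vertices whose lists are pairwise disjoint. Every $i$-dense vertex then has a *parent* in $A_{i+1}$ within distance $20\tau R_i$. Since $|A_{i+1}|\le|A_i|/B$, no vertex is $\kappa$-dense.

Let $a_0(x)$ be the vertex of $A_0$ nearest to $x$, where $a_0(x)=x$ for $x\in A_0$. As long as $a_i(x)$ is $i$-dense, let $a_{i+1}(x)$ be its parent. The bound $d_G(x,a_i(x))\le R_i$ follows by induction. The *level* of $x$ is the index $i$ for which $a_i(x)$ is $i$-sparse.

**Part (a).** The number and length of the highways are immediate. Consider a ball of radius $9\rho\le\tau R_i$ that meets a highway of round $i$, and let $a$ be an $i$-sparse end of this highway. Both ends of every round-$i$ highway that meets the ball lie within $8\tau R_i$ of $a$. So there are at most $B$ such ends, and at most $B^2$ such highways.

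**Running time.** We find the lists by a multi-source Dijkstra search in which each vertex accepts at most $B+1$ sources. We find the highways by searches of radius $3\tau R_i$ from the $i$-sparse vertices. By sparsity, each vertex is reached by at most $B$ of these searches. By (a), writing down the highways takes $O(B^2m)$ time.

**Part (b).** Define the level of an edge as the smaller level of its ends. We show by induction on $i$ that a path of length $\ell$ whose edges have level at most $i$ has a route of cost at most
$$\Big(1+\frac{(i+1)\varepsilon}{\kappa+1}\Big)\ell+8\phi R_i .$$

Let $x$ be the first vertex of the first edge of level $i$. Let $z$ be an end of this edge that has level exactly $i$. Among the level-$i$ edges that start at most $\tau R_i$ after $x$ along the path, take the last one, and let $y$ be its final vertex. Replace the subpath from $x$ to $y$ by
$$x,\ a_i(x),\ a_i(z),\ a_i(y),\ y .$$
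The two middle steps are highways or trivial, because $a_i(z)$ is $i$-sparse and its distance to each of the other two pivots is at most $(\tau+3)R_i$. The replacement costs at most $4R_i+2\phi R_i\le6\phi R_i$ more than the subpath.

Repeat from $y$. Consecutive replacements start more than $\tau R_i$ apart, so there are at most $1+\ell/(\tau R_i)$ of them. The gaps before, between and after them contain only edges of lower level, and are empty if $i=0$. By induction each gap contributes an additive term of at most $8\phi R_{i-1}\le\phi R_i$. The additive terms sum to at most $8\phi R_i+7\phi\ell/\tau$, which completes the induction. Taking $i=\kappa$ proves (b). ∎

## 6 Short distances

We compress $G_0$ to graphs $G_1,\dots,G_L$. During a query two classes are *marked*, and we preserve the distance between them. At level $j$, a vertex is *small* if it is unmarked and its scale is at most $B^{j-1}$. Otherwise it is *large*. Every edge $uv$ of $G_j$ will satisfy
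$$|p_up_v|\le d_{G_0}(u,v)\le w(uv)\le2B^j+3(r_u+r_v).\tag{1}$$
This holds for $G_0$ by Lemma 7(a). No vertex is small at level $1$, and we put $G_1=G_0$.

**Construction of $G_j$.** Let $j\ge2$. Take a grid of side $B^j$ with an independent, uniformly random shift. For a cell $C$, let $G[C]$ be the subgraph of $G_{j-1}$ induced by the small vertices positioned in $C$. By (1), edges between small vertices have weight at most $8B^{j-1}$. An edge between small vertices in different cells is a *cross edge*, and its ends are *boundary vertices*.

Take $\phi=1$, so that $\beta$ is a constant, and put $\gamma=\varepsilon B^j/(\beta+2)$. Since $B$ is large, $\gamma\ge16B^{j-1}$. Compute a $\gamma$-net of $G[C]$. Call a component of $G[C]$ *trivial* if it has only one net vertex and no boundary vertex. Apply Lemma 8 to the non-trivial components, with $\rho=\gamma$ and with their net vertices as $A_0$. A cell contains $O(B^{2j})\le B^\kappa$ classes, so the lemma applies.

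The *terminals* of $C$ are its boundary vertices and the vertices of $A_0$. The vertices of $G_j$ are the terminals of all cells and the large vertices. Its edges are of three types.

1. All cross edges, and all edges of $G_{j-1}$ between large vertices.
2. For each cell, an edge for every highway and for every link of a terminal, weighted by its cost.
3. For each cell $C$, each large vertex $u$, and each $v$ that is large or a terminal of $C$: an edge weighted by the shortest $u$–$v$ path whose inner vertices lie in $G[C]$. We keep it only if it obeys the upper bound in (1).

Among parallel edges only the lightest is visible to the next level. All three types satisfy (1).

By (1), an edge of $G_{j-1}$ between a large vertex $u$ and a small vertex weighs at most $5B^{j-1}+3r_u$. Hence a type 3 edge is kept whenever some path defining it has length at most $B^j$ inside $G[C]$.

**Lemma 9.** *For the marked classes $X$ and $Y$,*
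$$d_{G_L}(X,Y)\ge d_{G_0}(X,Y)\quad\text{and}\quad\mathbb E[d_{G_L}(X,Y)]\le(1+4\varepsilon)^L\,d_{G_0}(X,Y).$$

*Proof.* The first bound follows from (1). For the second, condition on $G_{j-1}$ and let $P$ be a shortest $X$–$Y$ path in it. Remove the type 1 edges from $P$, and split the rest at large vertices. Each part consists of a *core*, which is a shortest path in some $G[C]$, and possibly an edge to a large vertex at either end. Every end of a part is large or a boundary vertex.

If a part has a large end and its core has length at most $B^j$, a type 3 edge replaces it without loss.

Otherwise the core contains a boundary vertex or has length more than $B^j>2\gamma$. In both cases its component is non-trivial. Take the route of Lemma 8(b) for the core, and replace each non-terminal $x$ on it by $a_0(x)$, which has the same pivots. The result is a walk of type 2 edges. We attach each large end by a type 3 edge, at extra cost at most $\gamma$. For a core of length $\ell$, the loss is at most
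$$\varepsilon\ell+(\beta+2)\gamma=\varepsilon\ell+\varepsilon B^j.$$

If $\ell>B^j$, this loss is at most $2\varepsilon\ell$. If not, both ends of the part are boundary vertices, and we charge the term $\varepsilon B^j$ to the cross edge that follows the part. By (1), an edge of weight $w$ is a cross edge with probability at most $2w/B^j$. So the expected total loss is at most $4\varepsilon$ times the length of $P$. ∎

**Lemma 10.** *The edges of $G_L$ have weight $O(B^L)$, and $\tilde O(B^{L+3})$ of them have an end in any given square of side $B^L$. Updating a disk, or marking or unmarking a class, takes $\tilde O(B^{L+6})$ expected amortised time. It changes $G_L$ only within distance $O(B^L)$ of that disk or class.*

*Proof.* **Density.** We show by induction that a square of side $B^j$ contains $O(B^{j+1})$ vertices of $G_j$ that are small at level $j$, and that these have $\tilde O(B^{j+3})$ incident edges. The claim is trivial for $j=1$.

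For $j\ge2$, consider a *subsquare*, meaning a square of side $B^{j-1}$, in $G_{j-1}$. Its small vertices are those that were already small, and $O(B^2)$ classes of scale in $(B^{j-2},B^{j-1}]$. By (1) and packing, each of the latter has $\tilde O(B^2)$ neighbours that were large at level $j-1$. Its other neighbours lie in $O(1)$ nearby subsquares. So a subsquare holds $O(B^j)$ small vertices, with $\tilde O(B^{j+2})$ incident edges.

The boundary vertices of a cell lie in $O(B)$ subsquares. Hence there are $O(B^{j+1})$ boundary vertices and $\tilde O(B^{j+3})$ cross edges.

If a net vertex shares its component with another net vertex, its ball of radius $\gamma/2$ contains $\Omega(\gamma/B^{j-1})=\Omega(B)$ vertices. These balls are disjoint, and the cell has $O(B^{j+2})$ small vertices. Every other vertex of $A_0$ can be charged to a boundary vertex. So the cell has $O(B^{j+1})$ terminals.

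Only $\tilde O(B^2)$ large vertices are adjacent to $G[C]$. Types 2 and 3 therefore add $\tilde O(B^2)$ edges per terminal, which completes the induction. At level $L$ all unmarked vertices are small, since $\Psi\le B^{L-1}$. This proves the first sentence of the lemma.

**Update time.** The input of a cell has size $\tilde O(B^{j+4})$. We process it with Lemma 4, Lemma 8, and one Dijkstra search per adjacent large vertex. This takes $\tilde O(B^{j+6})$ expected time.

Suppose that a disk $\sigma$ is updated. We claim that each end $u$ of a changed edge of $G_j$ lies within $O(B^j+r_u)$ of the boundary of $\sigma$. For $G_0$ this is Lemma 7(c). At level $j$ we recompute only the cells that contain a small end of a changed edge of $G_{j-1}$. By induction these cells lie within $O(B^{j-1})$ of the boundary of $\sigma$, and (1) gives the claim for their output.

There are $O(1+\Psi/B^j)$ such cells, so each level costs $\tilde O(B^{L+6})$. Marking $X$ has an effect only from the first level at which $X$ would be small. From that level on, the same argument applies with the point $p_X$ in place of the boundary of $\sigma$. ∎

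## 7 A coarse planar graph

We now draw a plane graph inside the union of the disks and contract it. The following lemma relates such a drawing to the disk graph.

**Lemma 11.** *If a curve of length $\ell$ lies in the union of $\mathcal S$, then any two disks that meet it are at distance $O(\Psi+\ell\log\Psi)$.*

*Proof.* The disks that meet the curve induce a connected subgraph. They belong to $O(1+\ell/r)$ classes of each scale $r$. Classes are cliques, so a path with the fewest edges in this subgraph visits each class at most twice. A disk of scale $r$ contributes $O(r)$ to its length. Summing over the scales gives the bound. ∎

**The fine graph.** A *pixel* is a closed square of the unit grid. For a class $X$, let $q_X$ be a fixed corner of a fixed pixel containing $p_X$. It lies in every member of $X$. The *inner circle* of a disk $\sigma$ is the concentric circle of radius $r_\sigma-2$. We draw two kinds of objects.

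- For each disk $\sigma\in X$, take its inner circle together with a radius of that circle through $p_X$. Draw the sides of all pixels that meet this curve. They form a connected graph of length $O(r_\sigma)$ that lies in $\sigma$ and contains $q_X$.
- For each edge $XY$ of $G_0$ with $r_X\le r_Y$ and witness $(x,y)$, draw a *connector* of three segments. It runs from $q_X$ to $c_x$, then to a nearest point of the inner circle of $y$, and then to a corner of the pixel there.

A connector has length $O(r_X)$, because $y\in Y|X$. It lies in $x\cup y$: its middle segment either lies in $y$ or is part of the segment between the two centres.

Let $F_0$ be the arrangement of all these segments, subdivided at pixel boundaries. We regard it as an unweighted simple plane graph. It has three properties.

- **(F1)** By packing, $O(\log^2\Psi)$ connectors meet a pixel. So each pixel contains $\tilde O(1)$ vertices.
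- **(F2)** An edge $XY$ of $G_0$ yields a path of length $O(r_Y)=O(w(XY))$ from $q_X$ to $q_Y$. So any two such vertices are joined by a path of $\tilde O(d_{G_0}(X,Y))$ edges.
- **(F3)** By Lemma 7(c), for every $\ell\ge1$, the pixels changed by an update are covered by $\tilde O(1+\Psi/\ell)$ squares of side $\ell$. With a counter on each pixel side, $F_0$ is updated in $\tilde O(\Psi)$ time.

**Contraction.** For $j=1,\dots,L$, we obtain $F_j$ from $F_{j-1}$ as follows. Discard the components with fewer than $B$ vertices. Cluster the rest by Lemma 3, contract each cluster to its leader along a shortest path tree, and remove loops and parallel edges.

The shift of a point at level $j$ is drawn when first needed and is then kept. Ties are broken lexicographically. Each $F_j$ inherits an embedding, which we store as the cyclic order of the edges at each vertex. A vertex of $F_0$ that is never discarded has an *image* in $F_L$, found by following $L$ leaders.

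**Lemma 12.** *Parts (a) and (b) below hold with high probability.*

*(a) The following pairs are joined by a path of $\tilde O(B^L)$ edges in $F_0$: the ends of an edge of $F_L$; a vertex and its image; and any two vertices of a discarded component.*

*(b) The ends of a path of $\ell$ edges in $F_0$, if not discarded, have images at distance $\tilde O(1+\ell/B^L)$ in $F_L$.*

*(c) A square of side $s\ge1$ contains $\tilde O(s^2/B^j)$ vertices of $F_j$ in expectation.*

*(d) An update takes $\tilde O(B^{L+1})$ expected time, and it changes $F_L$ and the images only within distance $\tilde O(B^L)$ of the updated disk.*

*Proof.* At any time, $F_{j-1}$ is independent of the level-$j$ shifts, so Lemma 3 applies. Part (a) follows from the bound on the cluster radii.

For (b), cut a path in $F_{j-1}$ into subpaths of at most $B$ edges. Each meets $O(\log n)$ clusters, and these are connected in $F_j$. Apply this at all $L$ levels.

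For (c), let $v$ be a vertex of $F_{j-1}$ that is not discarded. Its ball of radius $B$ has at least $B$ vertices. Let $M$ be the largest shift among the others in this ball. If $v$ is a leader, then $\xi_v\ge M-B$. For an exponential variable of mean $B$,
$$\Pr[\xi_v\ge M-B]\le e\cdot\Pr[\xi_v\ge M]\le e/B.$$
Now use (F1) and induction.

For (d), we cap the shifts at their bound $O(B\log n)$ from Lemma 3. The leader of a vertex, and the edges and cyclic order at a cluster, then depend only on a ball of radius $O(B\log n)$ in $F_{j-1}$. They therefore depend only on $F_0$ within Euclidean distance $\tilde O(B^j)$. By (F3), we recompute level $j$ in $\tilde O(1+\Psi/B^j)$ squares of side $\tilde O(B^j)$. Each needs one multi-source Dijkstra search in a constant-factor larger square of $F_{j-1}$, which has expected size $\tilde O(B^{j+1})$ by (c). ∎

**Combining the two hierarchies.** We obtain a plane graph $H$ from $F_L$ as follows. For each vertex $X$ of $G_L$ whose point $q_X$ is not discarded, attach $X$ as a leaf to the image of $q_X$. Give all edges of $H$ the same weight $\lambda=\tilde O(B^L)$. Let $Z$ be $H$ together with the edges of $G_L$ between these leaves. By (F2), each component of $G_L$ is either wholly in $Z$ or wholly absent.

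Associate a disk with each vertex of $Z$: a member for a class, and a disk containing it for a vertex of $F_L$.

**Lemma 13.** *For a suitable $\lambda=\tilde O(B^L)$ and some $\alpha=\tilde O(1)$, parts (a) and (b) below hold with high probability.*

*(a) Every edge of $Z$ has weight at most $\lambda$. Its weight is at least the Euclidean distance between its ends, and at least the distance $d$ between their associated disks. Any two disks that meet the same discarded component are at distance at most $\lambda$.*

*(b) Two vertices at distance at most $2\lambda$ in $Z$ are joined by at most $\alpha$ edges of $H$.*

*(c) In expectation, $\tilde O(B^{L+3})$ edges of $Z$ have an end in a given square of side $\lambda$. An update or a change of marks affects $Z$ only within distance $O(\lambda)$ of one point.*

*Proof.* Part (a) follows from (1) and Lemmas 7(a), 11 and 12(a), by taking $\lambda$ large enough.

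For (b), a path of weight at most $2\lambda$ consists of at most two edges of $H$ and at most three subpaths in $G_L$. By (1), the ends of such a subpath are at distance at most $2\lambda$ in $G_0$. By (F2) and Lemma 12(b), they are joined by $\tilde O(1)$ edges of $H$.

Part (c) follows from Lemmas 10 and 12, since $F_L$ is simple and planar. ∎

## 8 Long distances

We now build a planar graph $H^+$ that approximates the long distances of $Z$. With $k=O(B^2)$ as specified below, put
$$\Delta=2\alpha\lambda,\qquad E=9k\Delta,\qquad\rho=3E/\varepsilon,\qquad\phi=6\alpha .$$
Let $\beta=\tilde O(1)$ be the value from Section 5 for this $\phi$, and put
$$\Theta=10\beta\rho/\varepsilon=\tilde O(B^{L+2}).$$

**Highways.** Take a fixed grid of side $\Theta$. The *window* of a cell $C$ is the subgraph of $Z$ induced by the vertices within Euclidean distance $2\Theta$ of $C$. It has $\tilde O(\Theta^2)\le B^\kappa$ vertices. Apply Lemma 8 to the window, with all its vertices as $A_0$. Keep the highways that have an end within Euclidean distance $\Theta$ of $C$.

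A kept highway has length at most $\Theta/10$. By Lemma 13(a), it is a shortest path in all of $Z$. Likewise, any ball of radius $3\rho$ in $Z$ that meets it lies in the window.

Cut every kept highway that is longer than $\rho$ into *pieces* of length between $\rho/3$ and $\rho$. A shorter highway is a single piece. A ball of radius $3\rho$ meets highways from $O(1)$ cells, $O(B^2)$ highways from each cell, and $O(1)$ pieces of each highway. We let $k=O(B^2)$ be the resulting bound on the number of pieces that meet such a ball. It does not depend on $\rho$.

**Tracks.** Let $g$ be a piece from $a$ to $b$. Choose *stations* on $g$, starting at $a$ and ending at $b$, with consecutive gaps between $\lambda$ and $2\lambda$ (the last gap may be shorter). Join consecutive stations by at most $\alpha$ edges of $H$, using Lemma 13(b), and erase the loops of the resulting walk. This gives a simple path in $H$ from $a$ to $b$, the *track* of $g$.

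Each vertex $v$ of the track is within distance $\alpha\lambda$ of the last station before it on the walk. Let its *mileage* $t(v)$ be the distance along $g$ from $a$ to that station, with $t(a)=0$ and $t(b)$ equal to the length of $g$. Mileage is non-decreasing along the track. Since $g$ is a shortest path, any two vertices $u,v$ of the track satisfy
$$\big|\,|t(u)-t(v)|-d_Z(u,v)\,\big|\le\Delta.\tag{2}$$

**The graph $H^+$.** In the embedding of $H$, thicken each vertex $v$ to a small round *junction* with $v$ at its centre, and each edge to a corridor. Give the tracks distinct ranks. Edges of $H$ rank below all tracks.

In each corridor, draw the edge of $H$ and the tracks that use it as parallel lanes, ordered by rank. Inside a junction, continue each edge of $H$ straight to the centre. Continue each passing track as a straight chord, in general position. A track that ends at $v$ runs towards the centre and stops just short of it. Thus all crossings lie inside junctions.

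A lane of an edge of $H$ has weight $\lambda$. A lane of a track from $u$ to $v$ has weight $|t(u)-t(v)|$. Everything inside a junction has weight $0$, except for the following *ramps*, which have weight $\Delta$.

- Each end of a track is joined to the centre of its junction by a ramp.
- Each crossing becomes a vertex. The curve of lower rank is subdivided just before and just after it, and these two short edges are ramps.

The resulting graph $H^+$ is planar and contains the vertices of $Z$. We *label* each of its vertices by the vertex of $Z$ in whose junction it lies.

**Lemma 14.**

*(a) For all vertices $a,b$ of $Z$, we have $d_{H^+}(a,b)\ge d_Z(a,b)$.*

*(b) If $a$ and $b$ are the ends of a piece, or of a path in $H$, of length $\ell\le\rho$, then $d_{H^+}(a,b)\le\ell+E$.*

*Proof.* (a) Consider a path from $a$ to $b$ in $H^+$. A lane of an edge of $H$ weighs at least the distance between its labels. By (2), a maximal ramp-free subpath along a track weighs at least the distance between its end labels minus $\Delta$. Each such subpath is followed by its own ramp, which makes up the difference. All other edges join equal labels.

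(b) Define the *nominal length* of a walk as its weight without the ramps, plus $\Delta$ for each maximal portion along a single track. By (2), the nominal length is at least the distance in $Z$ between the labels of the ends of the walk.

Start with the walk that follows the given track or path. Its nominal length is at most $\ell+\Delta$. Process the tracks in order of increasing rank. If the current walk meets the track $T$, replace its part between the first and the last contact by the corresponding part of $T$.

Let $u$ and $v$ be the labels of these two contacts. The removed part has nominal length at least $d_Z(u,v)$. By (2), the inserted part has nominal length at most $d_Z(u,v)+2\Delta$. Cutting the walk at two points creates at most two more portions. So one replacement increases the nominal length by at most $4\Delta$.

During the first $k$ replacements, the nominal length is therefore at most $\rho+(4k+1)\Delta\le2\rho$. All labels on the walk are then within distance $2\rho$ of $a$. Every track that the walk meets belongs to a piece that meets the ball of radius $3\rho$ around $a$. There are at most $k$ such pieces, so there are at most $k$ replacements in total.

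It remains to count the ramps on the final walk. At most two come from the ends of the initial track. Any other ramp lies next to a crossing with a track $T$ and belongs to a curve of lower rank than $T$. Only curves that rank above $T$ are inserted after $T$ is processed. So this ramp was already on the walk when $T$ was processed, and it survived that step. It therefore came immediately before the first contact with $T$ or immediately after the last one.

Hence there are at most $2k+2$ ramps. The final walk weighs at most
$$\ell+(4k+1)\Delta+(2k+2)\Delta\le\ell+E.\qquad∎$$

**Lemma 15.** *If $a$ and $b$ are joined by a path of length $\ell\ge\Theta$ in $Z$, then $d_{H^+}(a,b)\le(1+\varepsilon)(1+2\varepsilon)\ell$.*

*Proof.* Apply Lemma 14(b) piece by piece. A kept highway, or a path in $H$, of length $\ell'$ can then be followed in $H^+$ at cost at most $(1+\varepsilon)\ell'+E$.

By Lemma 13(b), the ends of a link between $x$ and $a_i(x)$ are joined by a path of length at most $2\alpha R_i$ in $H$. Their distance in $H^+$ is thus at most $4\alpha R_i+E\le5\alpha R_i$. Since $\phi=6\alpha$, the cost of a link also pays for the term $E$ of one highway. So a route from Lemma 8(b) whose highways are kept can be followed in $H^+$ at $1+\varepsilon$ times its cost.

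Cut the given path into subpaths of length between $\Theta/6$ and $\Theta/2$. For each subpath, take its route in the window of the cell where it starts. The highways of this route end within $\Theta/2+\beta\rho\le\Theta$ of that cell, so they are kept. There are at most $6\ell/\Theta$ subpaths, and the routes cost at most
$$(1+\varepsilon)\ell+6\beta\rho\,\ell/\Theta\le(1+2\varepsilon)\ell$$
in total. ∎

**Lemma 16.** *After an update or a change of marks, $H^+$ can be repaired with $\tilde O(B^{L+11})$ expected time and edge updates. It stays planar throughout.*

*Proof.* By Lemma 13(c), only $O(1)$ windows change, and each has expected size $\tilde O(B^{L+7})$. We recompute their highways and tracks, and then the junctions and corridors within Euclidean distance $O(\Theta)$ of the change.

Lemma 8 costs a factor $\tilde O(B^2)$ over the size of a window. We find the tracks by a breadth-first search of depth $\alpha$ in $H$ from every station. Each vertex is reached from $O(\alpha k)$ stations. At most $k$ tracks pass through a junction $v$, so it has $O(k\deg v+k^2)$ crossings, and we compute them in near-linear time from the cyclic order at $v$. All of this costs a factor $\tilde O(B^4)$ over the size of a window.

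We perform all edge deletions before all insertions. Every intermediate graph is then a subgraph of the old or the new $H^+$. ∎

## 9 The distance oracle

*Proof of Theorem 6.* We maintain $G_0,\dots,G_L$, $F_0,\dots,F_L$ and $H^+$, and we store $H^+$ in a planar distance oracle. The graph $H^+$ has $n^{O(1)}$ vertices. We round its weights up to positive multiples of a sufficiently small inverse polynomial in $n$, which changes the long distances negligibly. We restart the planar oracle whenever the number of vertices created has doubled, which pays for its initialisation.

**Queries.** If the query disks $\sigma$ and $\sigma'$ intersect, we return $|c_\sigma c_{\sigma'}|$. Otherwise we consider each of the $O(\log^2\Psi)$ pairs $X\in\mathcal C(\sigma)$, $Y\in\mathcal C(\sigma')$.

1. Mark $X$ and $Y$, and repair the structure.
2. Search $G_L$ from $X$ up to distance $\Theta$. If the search reaches $Y$, let $D$ be the distance found.
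3. Otherwise let $D$ be the planar oracle's estimate for $X$ and $Y$, or $\infty$ if one of them is not in $H^+$.
4. Record $w(\sigma,X)+D+w(\sigma',Y)$, and remove the marks.

We return the smallest recorded value.

**Correctness.** By Lemma 7(a), (1), Lemma 13(a) and Lemma 14(a), no recorded value is smaller than $d(\sigma,\sigma')$. For the upper bound, assume that this distance is finite and that $L\varepsilon$ is small. Consider the pair $X,Y$ from Lemma 7(b). The difference $d_{G_L}(X,Y)-d_{G_0}(X,Y)$ is non-negative. So by Lemma 9 and Markov's inequality, with probability at least $1/2$,
$$d_{G_L}(X,Y)\le(1+10L\varepsilon)\,d_{G_0}(X,Y).$$
Assume that this holds. If $d_{G_L}(X,Y)\le\Theta$, then $D=d_{G_L}(X,Y)$.

Now suppose that $d_{G_L}(X,Y)>\Theta$. The component of $q_X$ and $q_Y$ cannot have been discarded. If it had been, Lemma 13(a) would give $d(\sigma,\sigma')\le\lambda+4\Psi$, and hence $d_{G_L}(X,Y)<\Theta$. So the shortest $X$–$Y$ path of $G_L$ is a path in $Z$, and Lemma 15 gives
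$$D\le(1+\varepsilon)^2(1+2\varepsilon)\,d_{G_L}(X,Y).$$

In both cases the recorded value is within a factor $1+O(L\varepsilon)$ of $d(\sigma,\sigma')$, with an absolute hidden constant. We keep $O(\log n)$ independent copies of the structure and return the smallest answer. This answer is correct with high probability. Dividing $\varepsilon$ by a suitable multiple of $L$ gives the factor $1+\varepsilon$.

**Running time.** By Lemma 10, the search in step 2 visits $\tilde O(B^{L+7})$ edges. By Lemmas 7, 10, 12 and 16, every operation therefore takes $\tilde O(B^{L+11})$ expected amortised time and planar oracle operations. Choose $L$ with $12/(L-1)\le\delta$. By the definition of $B$, this bound is $\tilde O(\Psi^{1+\delta})$. ∎

*Proof of Theorem 5.* Use Lemma 2 as the planar oracle in Theorem 6. On graphs with $n^{O(1)}$ vertices, each of its operations takes $n^{o(1)}$ amortised time. ∎
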